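\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Anti-Ramsey spheres in ZFC]{Anti-Ramsey spheres of nonseparable Banach spaces in ZFC}
\author{Claude}
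\date{Autonomous unpublished manuscript}

\begin{abstract}
Guzm\'an, Hru\v{s}\'ak and Koszmider showed that, consistently, for every $\rho>0$
there is a nonseparable Banach space in whose unit sphere every uncountable
$(1-\varepsilon)$-separated set has a distance below $1$ and a distance almost as large as $2-\rho$.
Their spaces are isomorphic to subspaces of the Johnson-Lindenstrauss spaces $\X_\A$.
We determine how much of this holds in {\sf ZFC} for that class of spaces:
\begin{enumerate}
\item For $\rho=1/2$ there is such a renorming of a space $\X_\A$ in {\sf ZFC}.
\item Under the Open Coloring Axiom, for $\rho<1/2$ no such space is isomorphic to a subspace of any $\X_\A$.
\end{enumerate}
Outside this class we construct in {\sf ZFC}, for every $\rho>0$, a nonseparable space
where, for small $\varepsilon>0$, every such set has a distance below $1+\rho$ and a distance above $2-\rho$.
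We also obtain in {\sf ZFC} a renorming of $\ell_2(\omega_1)$ with no uncountable
equilateral set. The results answer three questions of Guzm\'an, Hru\v{s}\'ak and Koszmider
and two questions of Koszmider.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be an uncountable almost disjoint family of infinite subsets of a countable set.
The Johnson-Lindenstrauss space $\X_\A$ (\cite{jl}) is the closed subspace of $\ell_\infty$
generated by $c_0$ and the characteristic functions $1_A$ for $A\in\A$.
A subset of a Banach space is $r$-separated, for $r>0$, if its distinct points are at distance at least $r$.
By the Riesz lemma the unit sphere $S_\X$ of a nonseparable Banach space $\X$ has
uncountable $(1-\varepsilon)$-separated subsets for all $\varepsilon\in(0,1)$.
This paper is about spaces where the distance oscillates on every one of them.

\begin{definition}\label{def-star} Let $\rho>0$. A nonseparable Banach space $\X$ has property $(*_\rho)$ if
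for every $\delta>0$ there is $\varepsilon>0$ such that each uncountable $(1-\varepsilon)$-separated
subset of $S_\X$ has two distinct points at distance less than $1$ and two points at distance greater than $2-\rho-\delta$.
\end{definition}

Guzm\'an, Hru\v{s}\'ak and Koszmider proved that under {\sf CH}, and in some other models,
for every $\rho>0$ a subspace of a renorming of some $\X_\A$ has $(*_\rho)$ (Theorem 3 of \cite{ghk}).
They also showed that the Open Coloring Axiom {\sf OCA} imposes a dichotomy on the particular renormings
which they use (Theorem 2 of \cite{ghk}). They asked if any oscillation of this kind can be obtained in {\sf ZFC}.
Our first result gives $(*_{1/2})$ with no additional hypothesis.

\begin{theorem}\label{thm-main} There are an almost disjoint family $\A$ of cardinality $\omega_1$
and an equivalent norm on $\X_\A$ such that:
\begin{enumerate}
\item Every uncountable subset of the unit sphere has two distinct points at distance less than $1$.
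\item For every uncountable $r$-separated set $\U$ there is $a\geq r$ such that the closure of
the set of distances between distinct points of $\U$ includes the interval $[a, 3a/2]$.
\end{enumerate}
In particular this space has $(*_{1/2})$.
\end{theorem}
\begin{proof} Use Proposition \ref{prop-main}. For $(*_{1/2})$ take $\varepsilon<\min(1, 2\delta/3)$.
\end{proof}

The sphere of this space has no uncountable $1$-separated subset. By (2) and the Riesz lemma,
for no $d<3/2$ is it a countable union of sets of diameters at most $d$.
This settles three questions from Section 9 of \cite{ghk}. The dichotomy proposed there for all
nonseparable Banach spaces is false in {\sf ZFC}. Both of the {\sf ZFC} spaces asked for there exist:
the one with distances below $1$ and above $1$, and the one with distances below $1+\delta$ and above $1+2\delta$.

These problems were taken further by Koszmider in \cite{pk-ramsey}. He calls a space hyperlateral if for
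every uncountable separated set $\U$ there is $\varepsilon>0$ such that no uncountable subset of $\U$ has
all its distances within $\varepsilon$ of one number. He calls a sphere almost dichotomous if for all
but one $d\in(0,2]$ it either has an uncountable subset with all distances greater than $d$ or is a
countable union of sets of diameters at most $d$. He obtained hyperlateral spaces under {\sf CH}, and in {\sf ZFC} a
space of density $2^\omega$ whose sphere is not almost dichotomous. He asked whether nonseparable hyperlateral spaces exist in {\sf ZFC}
(Question $(E')$) and whether consistently all spaces of density $\omega_1$ have almost dichotomous spheres
(Question $(S')$). By Theorem \ref{thm-main} the answers are yes and no, respectively.

The constant $3/2$ cannot be improved in {\sf ZFC} by any choice of the family, the norm or the subspace.

\begin{theorem}\label{thm-oca} Assume {\sf OCA}. Suppose that $\Z$ is a nonseparable Banach space
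isomorphic to a subspace of some $\X_\A$. Then for every $\varepsilon\in(0,1)$ the sphere $S_\Z$
has an uncountable $(1-\varepsilon)$-separated subset of diameter at most $3/2+\varepsilon$.
\end{theorem}
\begin{proof} An equivalent norm on a subspace extends to an equivalent norm on the whole space.
So we may assume that $\Z$ is a subspace of a renorming of $\X_\A$. As $c_0$ has separable dual and $\X_\A/c_0$ is
isomorphic to $c_0(\A)$, Proposition \ref{prop-oca} applies.
\end{proof}

\begin{corollary} Let $\rho>0$. The existence of a space with $(*_\rho)$ which is isomorphic to a subspace of
some $\X_\A$ is provable in {\sf ZFC} if $\rho\geq 1/2$, and is independent of {\sf ZFC} if $\rho<1/2$.
\end{corollary}
\begin{proof} Combine Theorems \ref{thm-main} and \ref{thm-oca} with Theorem 3 of \cite{ghk}.
\end{proof}

So larger oscillation in {\sf ZFC} needs different spaces. It turns out that almost the entire interval
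$[1,2]$ can be reached.

\begin{theorem}\label{thm-wide} For every $\rho>0$ there is a Banach space with a $1$-unconditional
basis of cardinality $\omega_1$ such that:
\begin{enumerate}
\item Every uncountable subset of the unit sphere has two distinct points at distance less than $1+\rho$.
\item Every uncountable $r$-separated set has two points at distance greater than $(2-\rho)r$.
\end{enumerate}
\end{theorem}
\begin{proof} Use Proposition \ref{prop-wide} with $q$ so large that $1/\theta<1+\rho$ and $2\theta^2>2-\rho$.
\end{proof}

The factor in (2) cannot exceed $2$ in any space, by the Riesz lemma.
The same method works for the Hilbert space. Recall that a set is equilateral if all distances between
its distinct points are equal.

\begin{theorem}\label{thm-hilbert} For every $\rho>0$ there is an equivalent norm on $\ell_2(\omega_1)$ in which
every uncountable $r$-separated set has two points at distance greater than $(\sqrt2-\rho)r$.
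In particular, $\ell_2(\omega_1)$ has a renorming with no uncountable equilateral set.
The constant $\sqrt2$ cannot be replaced by a larger one.
\end{theorem}
\begin{proof} Use Propositions \ref{prop-hilbert} and \ref{prop-sqrt2}.
\end{proof}

Koszmider and Ryduchowski obtained a renorming of $\ell_2(\omega_1)$ with no uncountable equilateral set
from a nonmeager set of reals of cardinality $\omega_1$, and left open whether a hypothesis is needed (\cite{kr}).
The {\sf ZFC} spaces without uncountable equilateral sets of \cite{pk-kottman, kw} are not reflexive.
Another consistent example, built from a Suslin tree, appears in the recent paper \cite{bmr}.
It is also shown there that {\sf MA}$(\omega_1)$ yields uncountable equilateral sets in all nonseparable combinatorial Banach spaces.

We do not decide whether $(*_\rho)$ for some $\rho<1/2$ can be obtained in {\sf ZFC} by a space outside the class of
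Theorem \ref{thm-oca}. Theorem \ref{thm-wide} falls short of this because it has $1+\rho$ in place of $1$.

Anti-Ramsey colorings of $[\omega_1]^2$ were used to define norms in {\sf ZFC} by Shelah and Stepr\=ans (\cite{ss}).
The difficulty in our setting is the following. Given uncountably many disjoint finite sets, Todorcevic's colorings
(\cite{acta}) provide two of them, $F$ and $G$, with prescribed colors on the diagonal of $F\times G$.
A distance, however, usually depends on all of $F\times G$, and under Martin's axiom no single coloring controls such rectangles of all sizes.
In Theorem \ref{thm-main} we get around this by a norm in which the colors off the diagonal play no role.
In Theorems \ref{thm-wide} and \ref{thm-hilbert} we use a separate coloring for each order of magnitude
of the coordinates. An $\ell_q$-estimate bounds the number of coordinates of a given magnitude, so
each coloring has to control only rectangles of bounded size.

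Several tools are borrowed. All our colorings are derived from Moore's oscillation theorem (\cite{moore}).
Colorings which control rectangles of one fixed finite size were obtained in {\sf ZFC} by Peng and Wu (\cite{pw}).
Adding the norm of an injective operator with separable range, to push distances below $1$, is the device of
\cite{pk-kottman, ghk}; see also \cite{kw}. The norming set of Section \ref{sec-wide} is generated recursively in the
manner of Tsirelson's space (\cite{fj}). Lemma \ref{james} and Proposition \ref{prop-sqrt2} are
versions of James's non-distortion argument (\cite{james}).

The paper is organized as follows. Section \ref{sec-prelim} fixes the notation and provides the colorings.
Sections \ref{sec-renorm} and \ref{sec-oca} contain the proofs of Theorems \ref{thm-main} and \ref{thm-oca}.
Section \ref{sec-link} introduces linked functionals, which are used for
Theorem \ref{thm-wide} in Section \ref{sec-wide} and for Theorem \ref{thm-hilbert} in Section \ref{sec-hilbert}.
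The last section lists open questions.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and terminology}

Banach spaces are real and subspaces are closed. $B_\X$ is the closed unit ball of $\X$.
We let $\N=\{0,1,\dots\}$ and $n=\{0,\dots,n-1\}$. The family of $n$-element subsets of $M$ is $[M]^n$.
For $F\in[\omega_1]^n$ we write $F(0)<\dots<F(n-1)$ for its elements, and $F<G$ means $\max F<\min G$.
If $c$ is defined on $[\omega_1]^2$, then $c(\alpha,\beta)$ stands for $c(\{\alpha,\beta\})$.

The space of finitely supported real functions on $\omega_1$ is $c_{00}(\omega_1)$. We write
$\langle f,x\rangle=\sum_\alpha f(\alpha)x(\alpha)$, and $|f|$ is the pointwise absolute value.
A sequence $(x_\xi)_{\xi<\omega_1}$ in $c_{00}(\omega_1)$ is called disjoint if the supports of its terms are pairwise disjoint.

{\sf OCA} is the following statement, which is consistent with {\sf ZFC} (\cite{stevo}).
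Let $M$ be a separable metrizable space and let $H\subseteq[M]^2$ be open, that is, let $\{(x,y):\{x,y\}\in H\}$ be open in $M^2$.
Then either $[N]^2\subseteq H$ for some uncountable $N\subseteq M$, or $M$ is a countable union of sets $N$
with $[N]^2\cap H=\emptyset$. It is used only in Section \ref{sec-oca}.

\subsection{Colorings of pairs of countable ordinals}

We rely on the following {\sf ZFC} result from Section 4 of \cite{moore}. It is contained in
items (1) and (2) of Lemma 4.1 of the arXiv version.

\begin{theorem}[Moore]\label{moore} There is $\osc:[\omega_1]^2\to\N$ with the following property.
If $\F\subseteq[\omega_1]^n$ is uncountable and pairwise disjoint and $N\in\N$, then there are
$F, G_0,\dots,G_N\in\F$ such that for all $m\leq N$ and $i,j<n$ we have $F<G_m$ and
$$\osc(F(i),G_m(j))=\osc(F(i),G_0(j))+m.$$
\end{theorem}

The next lemma is known. Such control of the diagonal goes back to \cite{acta}, and the use of
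Kronecker's theorem is Moore's. We include the proof for completeness.

\begin{lemma}\label{diagonal} There is $c:[\omega_1]^2\to[0,1]$ with the following property.
If $\F\subseteq[\omega_1]^n$ is uncountable and pairwise disjoint, $t\in[0,1]$ and $\gamma>0$, then
there are $F<G$ in $\F$ such that $|c(F(i),G(i))-t|<\gamma$ for all $i<n$.
\end{lemma}
\begin{proof} Fix reals $\nu_\alpha$ for $\alpha<\omega_1$ which together with $1$ are linearly independent over $\Q$.
For $\alpha<\beta$ let $c(\alpha,\beta)$ be the fractional part of $\nu_\alpha\osc(\alpha,\beta)$.
Regard $V=(0,1)\cap(t-\gamma,t+\gamma)$ as a nonempty open subset of $\R/\ZZ$.

For $F\in\F$ let $\nu_F=(\nu_{F(i)})_{i<n}\in(\R/\ZZ)^n$. By Kronecker's theorem $\{m\nu_F:m\in\N\}$ is dense.
So by compactness there is $N_F$ such that the sets $V^n-m\nu_F$ for $m\leq N_F$ cover $(\R/\ZZ)^n$.
Shrinking $\F$, we may assume that $N_F=N$ for all $F\in\F$. Take $F,G_0,\dots,G_N$ from Theorem \ref{moore}
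and choose $m\leq N$ with
$$\big(\nu_{F(i)}\osc(F(i),G_0(i))\big)_{i<n}+m\nu_F\in V^n.$$
Then $G=G_m$ works.
\end{proof}

The second lemma is a simultaneous version, for two colors, of the result of \cite{pw} mentioned in the introduction.

\begin{lemma}\label{scales} Let $(k_d)_{d\in\N}$ be positive integers. There are $c_d:[\omega_1]^2\to\{0,1\}$ for $d\in\N$
with the following property. Suppose that $\F\subseteq[\omega_1]^n$ is uncountable and pairwise disjoint,
$e\in\{0,1\}$, $D\in\N$, and $J_d\subseteq n$ satisfies $|J_d|\leq k_d$ for each $d\leq D$. Then there are $F<G$ in $\F$ such that
$$c_d(F(i),G(j))=e\quad\text{for all } d\leq D \text{ and } i,j\in J_d.$$
\end{lemma}
\begin{proof} We claim that for every $k\geq1$ and all large $p$ there is $\psi:\ZZ/p\ZZ\to\{0,1\}$ such that,
for each $e\in\{0,1\}$, every set $E$ of at most $k$ elements has a translate on which $\psi$ is constantly $e$.
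It is enough to consider $|E|=k$. Each translate of $E$ meets at most $k^2$ translates, so $E$ has at least $p/k^2$
pairwise disjoint translates. Hence a uniformly random $\psi$ fails with probability at most
$2p^k(1-2^{-k})^{p/k^2}$. This tends to $0$ as $p\to\infty$, which proves the claim.

Choose distinct primes $p_d$ and functions $\psi_d$ on $\ZZ/p_d\ZZ$ as in the claim for $k=k_d^2$. Put
$c_d(\alpha,\beta)=\psi_d(\osc(\alpha,\beta)\bmod p_d)$. Apply Theorem \ref{moore} with $N=p_0\cdots p_D$.
For each $d\leq D$ there is a residue $m_d$ such that $\psi_d$ is constantly $e$ on
$$\{(\osc(F(i),G_0(j))+m_d)\bmod p_d: i,j\in J_d\}.$$
By the Chinese remainder theorem there is $m\leq N$ with $m\equiv m_d\pmod{p_d}$ for all $d\leq D$. Take $G=G_m$.
\end{proof}

\section{A renorming of a Banach space $\X_\A$}\label{sec-renorm}

In this section we define the norm of Theorem \ref{thm-main}, compute it on differences of
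finite combinations of the generators (Lemma \ref{formula}), and pass to arbitrary uncountable sets (Lemma \ref{approx}).

Fix distinct $\pi_\alpha\in 2^\N$ for $\alpha<\omega_1$. Let $A_\alpha=\{\pi_\alpha|m:m\in\N\}$ and $\A=\{A_\alpha:\alpha<\omega_1\}$.
This is an almost disjoint family of subsets of the countable set $2^{<\omega}$ of finite $0$-$1$ sequences.
For $f\in\X_\A$ and $\alpha<\omega_1$ the limit
$$\hat f(\alpha)=\lim_m f(\pi_\alpha|m)$$
exists, since it exists for the generators. Clearly $|\hat f(\alpha)|\leq\|f\|_\infty$.
Enumerate $2^{<\omega}$ as $(s_k)_{k\in\N}$ and let $T(f)=(2^{-k}f(s_k))_{k\in\N}$.
Then $T:\X_\A\to\ell_2$ is bounded and injective. Let $c$ be as in Lemma \ref{diagonal}.

\begin{definition}\label{def-norm} For distinct $\alpha,\beta<\omega_1$ let $s_{\alpha,\beta}$ be the shortest
element of $A_\alpha\setminus A_\beta$. For $f\in\X_\A$ put
$$\phi_{\alpha,\beta}(f)=\tfrac12\big(\hat f(\alpha)-\hat f(\beta)+c(\alpha,\beta)f(s_{\alpha,\beta})\big),$$
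$$\|f\|_c=\max\Big(\|f\|_\infty,\ \sup_{\alpha\neq\beta}|\phi_{\alpha,\beta}(f)|\Big),\qquad \|f\|=\|f\|_c+\|T(f)\|_2.$$
\end{definition}

We have $\|f\|_\infty\leq\|f\|_c\leq\frac32\|f\|_\infty$, so both new norms are equivalent to the supremum norm.

\begin{lemma}\label{formula} Let $n\geq1$ and let $\sigma_0,\dots,\sigma_{n-1}\in 2^{<\omega}$ be distinct and of the same length $m$.
For $i<n$ let $b_i\in\R$ and let $\alpha_i\neq\beta_i$ satisfy $\pi_{\alpha_i}|m=\pi_{\beta_i}|m=\sigma_i$. Then
$$\Big\|\sum_{i<n}b_i(1_{A_{\alpha_i}}-1_{A_{\beta_i}})\Big\|_c=\max_{i<n}|b_i|\Big(1+\frac{c(\alpha_i,\beta_i)}2\Big).$$
\end{lemma}
\begin{proof} Call the sum $z$ and let $a=\max_i|b_i|$. The $i$-th summand vanishes outside the proper extensions of $\sigma_i$.
So $\|z\|_\infty=a$, and $z(s)=0$ if $s$ has length at most $m$. Also $\hat z(\alpha_i)=b_i$, $\hat z(\beta_i)=-b_i$,
and $\hat z$ vanishes outside $S=\{\alpha_i,\beta_i:i<n\}$. Let $\alpha\neq\beta$. There are three cases.
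\begin{itemize}
\item At most one of $\alpha,\beta$ is in $S$. Then $|\phi_{\alpha,\beta}(z)|\leq\frac12(a+a)=a$.
\item $\alpha\in\{\alpha_i,\beta_i\}$ and $\beta\in\{\alpha_j,\beta_j\}$ with $i\neq j$. Then $s_{\alpha,\beta}$ has length at most $m$.
So $z(s_{\alpha,\beta})=0$ and again $|\phi_{\alpha,\beta}(z)|\leq a$.
\item $\{\alpha,\beta\}=\{\alpha_i,\beta_i\}$. Then $z(s_{\alpha,\beta})=\hat z(\alpha)=-\hat z(\beta)=\pm b_i$, and so
$|\phi_{\alpha,\beta}(z)|=|b_i|(1+c(\alpha_i,\beta_i)/2)$.
\end{itemize}
The largest value in the third case is at least $a$, which gives the formula.
\end{proof}

\begin{lemma}\label{approx} Let $\U\subseteq\X_\A$ be uncountable and $\gamma>0$. There is $a\geq0$ such that:
\begin{enumerate}
\item $a\leq\|y\|_\infty+\gamma$ for some $y\in\U$.
\item For every $\lambda\in[1,3/2]$ there are distinct $y,y'\in\U$ with $\big|\|y-y'\|-\lambda a\big|\leq4\gamma$.
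\end{enumerate}
\end{lemma}
\begin{proof} The finite rational combinations of the functions $1_{\{s\}}$ and $1_{A_\alpha}$ are dense in $\X_\A$.
Approximate the elements of $\U$ by them, apply the $\Delta$-system lemma and thin out.
We obtain distinct $y_\xi\in\U$ for $\xi<\omega_1$, pairwise disjoint $F_\xi\in[\omega_1]^n$, nonzero rationals $b_i$ for $i<n$,
and $w\in\X_\A$ with $\hat w$ vanishing on every $F_\xi$, such that
$$\|y_\xi-y_\xi^*\|_c<\gamma,\quad\text{where}\quad y_\xi^*=w+\sum_{i<n}b_i1_{A_{F_\xi(i)}}.$$
Thinning out again, we may assume that there are $m$ and distinct $\sigma_i$ with $\pi_{F_\xi(i)}|m=\sigma_i$
for all $\xi$ and $i<n$. As $\ell_2$ is separable, we may also assume that $\|T(y_\xi)-T(y_\zeta)\|_2<\gamma$ for all $\xi,\zeta$. Thus
\begin{equation}\label{three}
\big|\|y_\xi-y_\zeta\|-\|y_\xi^*-y_\zeta^*\|_c\big|\leq3\gamma.
\end{equation}

If $n=0$, then $a=0$ works. Otherwise let $a=\max_i|b_i|$. Since $|\hat y_\xi(F_\xi(i))-b_i|<\gamma$, we have (1).
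Given $\lambda$, Lemma \ref{diagonal} provides $\xi\neq\zeta$ such that
$$|c(F_\xi(i),F_\zeta(i))-2(\lambda-1)|<\gamma/a\quad\text{for all } i<n.$$
By Lemma \ref{formula} the number $\|y_\xi^*-y_\zeta^*\|_c$ is within $\gamma$ of $\lambda a$. Now (2) follows from \eqref{three}.
\end{proof}

\begin{proposition}\label{prop-main} The space $(\X_\A,\|\ \|)$ satisfies (1) and (2) of Theorem \ref{thm-main}.
\end{proposition}
\begin{proof} (1) Let $\U$ be an uncountable subset of the unit sphere. Since $T$ is injective, after shrinking $\U$
there is $\tau>0$ with $\|T(y)\|_2\geq\tau$ for all $y\in\U$. Then $\|y\|_\infty\leq1-\tau$ for all $y\in\U$.
Lemma \ref{approx} with $\gamma=\tau/6$ and $\lambda=1$ gives distinct $y,y'\in\U$ with $\|y-y'\|\leq1-\tau+5\gamma<1$.

(2) We may assume that $\U$ is bounded. For $k\geq1$ let $a_k$ be given by Lemma \ref{approx} for $\gamma=1/k$.
The sequence $(a_k)$ is bounded by item (1) of the lemma. Item (2) with $\lambda=1$ gives $a_k\geq r-4/k$.
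Let $a$ be the limit of a subsequence. Then $a\geq r$, and $\lambda a$ is a limit of distances in $\U$ for each $\lambda\in[1,3/2]$.
\end{proof}

\section{The Open Coloring Axiom and the constant $3/2$}\label{sec-oca}

In this section we prove Theorem \ref{thm-oca} for a larger class of spaces (Proposition \ref{prop-oca}).
On a suitable uncountable set we split the distance into a part governed by an open coloring, which {\sf OCA} stabilizes,
and a remainder of size at most about $1/2$. We start with a known fact.

\begin{lemma}\label{james} Let $(\W,\|\ \|)$ be a nonseparable Banach space isomorphic to a subspace of $c_0(\Gamma)$, and let $\eta\in(0,1)$.
There are $u_\xi\in\W$ for $\xi<\omega_1$ such that $\|u_\xi-u_\zeta\|\geq1-\eta$ for $\xi\neq\zeta$, and
$\|\sum_{\xi\in F}\pm u_\xi\|\leq1$ for all finite $F\subseteq\omega_1$ and all choices of signs.
\end{lemma}
\begin{proof} Regard $\W$ as a subspace of $c_0(\Gamma)$ and let $C=\{w\in\W:\|w\|_\infty\leq1\}$.
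We first show that for every countable $\Gamma_0\subseteq\Gamma$ some nonzero element of $\W$ vanishes on $\Gamma_0$.
Choose countable sets $\Gamma_0\subseteq\Gamma_1\subseteq\dots$ and countable $D_k\subseteq C$ such that
$\{d|\Gamma_k:d\in D_k\}$ is dense in $\{w|\Gamma_k:w\in C\}$ and the elements of $D_k$ are supported in $\Gamma_{k+1}$.
Let $\Gamma'=\bigcup_k\Gamma_k$. By nonseparability some $w\in C$ is not supported in $\Gamma'$.
Pick $d_k\in D_k$ with $\|(d_k-w)|\Gamma_k\|_\infty<2^{-k}$. The bounded sequence $(d_k)$ converges to $w1_{\Gamma'}$
pointwise, hence weakly. So $w1_{\Gamma'}\in\W$, and $w-w1_{\Gamma'}$ is as required.

It follows that there are disjointly supported $w_\alpha\in\W$ with $\|w_\alpha\|_\infty=1$ for $\alpha<\omega_1$.
For $\delta<\omega_1$ let $L_\delta$ be the supremum of $\|\sum_{\alpha\in F}t_\alpha w_\alpha\|$ over all finite
$F\subseteq[\delta,\omega_1)$ and $|t_\alpha|\leq1$. These numbers are finite, positive and nonincreasing.
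So they are equal to some $L>0$ from some $\delta_0$ on. Choose such sums $v_\xi$ for $\xi<\omega_1$, over pairwise disjoint
subsets of $[\delta_0,\omega_1)$, with $\|v_\xi\|\geq(1-\eta/2)L$. Put $u_\xi=v_\xi/L$.
The upper estimate is clear, and $\|u_\xi-u_\zeta\|\geq2\|u_\xi\|-\|u_\xi+u_\zeta\|\geq1-\eta$.
\end{proof}

\begin{proposition}\label{prop-oca} Assume {\sf OCA}. Let $\Y$ be a subspace of a Banach space $\X$ such that $\Y^*$ is separable and
$\X/\Y$ is isomorphic to a subspace of some $c_0(\Gamma)$. Let $\Z$ be a nonseparable subspace of $\X$ and $\varepsilon\in(0,1)$.
Then $S_\Z$ has an uncountable $(1-\varepsilon)$-separated subset of diameter at most $3/2+\varepsilon$.
\end{proposition}
\begin{proof} Fix $\eta\in(0,1/10)$ and let $Q:\X\to\X/\Y$ be the quotient map. As $\Y$ is separable, the closure of $Q[\Z]$ is nonseparable.
Take $u_\xi$ in it as in Lemma \ref{james}, and $z_\xi\in\Z$ with $\|Q(z_\xi)-u_\xi\|<\eta$.
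Passing to an uncountable subset, we may assume that $\|z_\xi\|\leq B$ for some $B\geq1$ and all $\xi$.
The set of the $z_\xi$ is $(1-3\eta)$-separated.

\smallskip\noindent\emph{Step 1: countably many base functionals.}
Since $\Y^*$ is separable, $B_{\X^*}$ is a union of nonempty sets $K_n$ for $n\in\N$ such that $\|(h-h')|\Y\|\leq\eta/B$
whenever $h,h'\in K_n$. Fix $h_n\in K_n$. By enlarging the list we may assume that for each $n$ there is $n'$ with
$K_{n'}=-K_n$ and $h_{n'}=-h_n$.

Let $h,h'\in K_n$. Extend $(h-h')|\Y$ to $e\in\X^*$ with $\|e\|\leq\eta/B$. Then $h-h'-e=\mu\circ Q$ for some $\mu\in(\X/\Y)^*$
with $\|\mu\|\leq2+\eta\leq3$. So $|(h-h')(z_\xi)-\mu(u_\xi)|\leq4\eta$. By the choice of the $u_\xi$, for every finite $F\subseteq\omega_1$ we get
\begin{equation}\label{sum}
\sum_{\xi\in F}|(h-h')(z_\xi)|\leq2+\eta+4\eta|F|.
\end{equation}
In particular, for $h\in K_n$ the set
$$E_n(h)=\{\xi:|(h-h_n)(z_\xi)|>5\eta\}$$
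has at most $3/\eta$ elements.

\smallskip\noindent\emph{Step 2: the remainder.}
Call $P\in[\omega_1]^2$ $n$-bad if there is $h\in K_n$ such that $|(h-h_n)(z_\xi)|>\frac12+10\eta$ for both $\xi\in P$.
We claim that there is no infinite pairwise disjoint family of $n$-bad pairs. Otherwise take $M$ disjoint $n$-bad pairs
and a witness for each, where $\binom M2>3M/\eta$. For each witness $h$ the set $E_n(h)$ meets at most $3/\eta$ of the pairs.
So there are two of the pairs, $P$ and $P'$, with witnesses $h$ and $h'$, such that $E_n(h)\cap P'=\emptyset=E_n(h')\cap P$.
Then $|(h-h')(z_\xi)|>\frac12+5\eta$ for all four $\xi\in P\cup P'$. This contradicts \eqref{sum} and proves the claim.

For each $n$ discard the union of a maximal disjoint family of $n$-bad pairs. What is left is an uncountable $\Lambda\subseteq\omega_1$
which includes no $n$-bad pair for any $n$. Let $m$ be the supremum of those $r$ for which $\{z_\xi:\xi\in\Lambda\}$ has an uncountable
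$r$-separated subset. Then $1-3\eta\leq m\leq2B$. Shrinking $\Lambda$, we may assume that $\{z_\xi:\xi\in\Lambda\}$ is $(m-\eta)$-separated.
It has no uncountable $(m+\eta)$-separated subset.

\smallskip\noindent\emph{Step 3: the open coloring.}
For $n\in\N$ and $\xi\in\Lambda$ choose $h_{n,\xi}\in K_n$ with $h_{n,\xi}(z_\xi)\geq\sup_{h\in K_n}h(z_\xi)-\eta$. Put
$$v_n(\xi)=h_{n,\xi}(z_\xi),\qquad g_n(\xi)=h_n(z_\xi),\qquad E_{n,\xi}=E_n(h_{n,\xi}).$$
Fix an injection $\iota:\omega_1\to\R$. Identify the finite subsets of $\R$ with increasing tuples, that is, with points of the
topological sum of the spaces $\R^k$ for $k\in\N$. Give $\Lambda$ the weakest topology in which $\iota$, all $v_n$, all $g_n$
and all the maps $\xi\mapsto\iota[E_{n,\xi}]$ are continuous. It is separable and metrizable, and each set
$\{(\xi,\zeta):\zeta\notin E_{n,\xi}\}$ is open in $\Lambda^2$.

Let $H$ consist of the pairs in $[\Lambda]^2$ which can be written as $\{\xi,\zeta\}$ so that, for some $n$,
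$$v_n(\xi)-g_n(\zeta)>m+6\eta\quad\text{and}\quad\zeta\notin E_{n,\xi}.$$
Then $H$ is open. For $\xi,\zeta,n$ as above we have
$$\|z_\xi-z_\zeta\|\geq h_{n,\xi}(z_\xi-z_\zeta)\geq v_n(\xi)-g_n(\zeta)-5\eta>m+\eta.$$
So no uncountable set has all its pairs in $H$. By {\sf OCA} there is an uncountable $\Theta\subseteq\Lambda$ with $[\Theta]^2\cap H=\emptyset$.
After removing countably many points, every nonempty relatively open subset of $\Theta$ is uncountable. It follows that
\begin{equation}\label{open}
v_n(\xi)-g_n(\zeta)\leq m+6\eta\quad\text{for all } \xi,\zeta\in\Theta \text{ and } n\in\N.
\end{equation}
Indeed, otherwise by the continuity of $g_n$ the inequality would also fail with $\zeta$ replaced by some $\zeta'\in\Theta$
outside the finite set $E_{n,\xi}\cup\{\xi\}$. Then $\{\xi,\zeta'\}$ would be in $H$.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\xi,\zeta\in\Theta$ be distinct. Take $n$ and $h\in K_n$ with $h(z_\xi-z_\zeta)=\|z_\xi-z_\zeta\|$.
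The pair $\{\xi,\zeta\}$ is not $n$-bad. Replacing $(h,n,\xi,\zeta)$ by $(-h,n',\zeta,\xi)$ if necessary, we may assume that
$|(h-h_n)(z_\zeta)|\leq\frac12+10\eta$. By \eqref{open},
$$m-\eta\leq\|z_\xi-z_\zeta\|\leq v_n(\xi)+\eta-g_n(\zeta)+\tfrac12+10\eta\leq m+\tfrac12+17\eta.$$

A maximal $(m+\eta)$-separated subset of $\{z_\xi:\xi\in\Theta\}$ is countable. So it has an element $z$ such that
$m-\eta\leq\|z_\xi-z\|\leq m+\eta$ for uncountably many $\xi\in\Theta$. For these $\xi$ the vector
$y_\xi=(z_\xi-z)/\|z_\xi-z\|\in S_\Z$ is within $\eta/m$ of $(z_\xi-z)/m$. Hence for any two of them
$$1-\frac{3\eta}m\leq\|y_\xi-y_\zeta\|\leq1+\frac{1/2+19\eta}m.$$
As $m\geq1-3\eta$, this proves the proposition if $\eta$ is small enough.
\end{proof}

\section{Linked functionals}\label{sec-link}

In this section we turn the colorings of Lemma \ref{scales} into a relation between functionals.
We show that in every uncountable disjoint sequence this relation can be both realized and, up to a small error, avoided.

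Fix $q\geq2$ and $\eta>0$, and let $B_q=\{f\in c_{00}(\omega_1):\|f\|_q\leq1\}$.
For $f\in B_q$ and $\alpha\in\supp f$, the level $d_f(\alpha)$ is the $d\in\N$ such that $2^{-d-1}<|f(\alpha)|\leq2^{-d}$.
At most $2^{(d+1)q}$ elements of $\supp f$ have level at most $d$. Put
$$t_d=\frac\eta4\,2^{-(d+1)q},$$
choose integers $k_d\geq\max(2^{(d+1)q},t_d^{-q})$, and let $(c_d)_{d\in\N}$ be given by Lemma \ref{scales}.

\begin{definition}\label{def-linked} We say that $f,g\in B_q$ are linked if their supports are disjoint and
$$c_{\max(d_f(\alpha),d_g(\beta))}(\alpha,\beta)=1\quad\text{for all } \alpha\in\supp f \text{ and } \beta\in\supp g.$$
We say that $f$ is small on $x$ if $\langle|f|,|x|\rangle\leq\eta$.
\end{definition}

Being linked is symmetric, and $0$ is linked with every element of $B_q$. Linked elements remain linked when they are
multiplied by any two functions from $\omega_1$ into $\{-1,0,1\}$.

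\begin{lemma}\label{link} Every disjoint sequence $(f_\xi)_{\xi<\omega_1}$ in $B_q$ has two linked terms with distinct indices.
\end{lemma}
\begin{proof} We may assume that the supports $F_\xi$ of the $f_\xi$ have the same size $n\geq1$ and that the level $d_i$ of $F_\xi(i)$
does not depend on $\xi$. Apply Lemma \ref{scales} with $e=1$, $D=\max_id_i$ and $J_d=\{i<n:d_i\leq d\}$.
\end{proof}

\begin{lemma}\label{unlink} Let $(x_\xi)_{\xi<\omega_1}$ be a disjoint sequence in $B_q$. There are $\xi\neq\zeta$ such that
all linked $f,g\in B_q$ satisfy at least one of the following:
\begin{itemize}
\item[(a)] One of $f,g$ is small on both $x_\xi$ and $x_\zeta$.
\item[(b)] Both $f$ and $g$ are small on $x_\xi$, or both are small on $x_\zeta$.
\end{itemize}
\end{lemma}
\begin{proof} We may assume that the supports $F_\xi$ of the $x_\xi$ have the same size $n\geq1$. Fix $D$ with $2^{-D}n\leq\eta/2$.
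We may also assume that for $d\leq D$ the set
$$J_d=\{i<n:|x_\xi(F_\xi(i))|>t_d\}$$
does not depend on $\xi$. These sets increase with $d$, and $|J_d|\leq t_d^{-q}\leq k_d$.
Let $F_\xi$ and $F_\zeta$ be given by Lemma \ref{scales} for $e=0$.

Suppose that $f\in B_q$ is not small on $x_\xi$. We claim that there are $d\leq D$ and $i\in J_d$ such that $F_\xi(i)\in\supp f$ and
$d_f(F_\xi(i))=d$. Otherwise, summing separately over the levels above $D$ and over the remaining levels, we would get
$$\langle|f|,|x_\xi|\rangle\leq2^{-D}n+\sum_{d\leq D}2^{(d+1)q}2^{-d}t_d\leq\eta.$$
In the same way, if $g\in B_q$ is not small on $x_\zeta$, there are $d'\leq D$ and $j\in J_{d'}$ with $d_g(F_\zeta(j))=d'$.
Then $i,j\in J_{\max(d,d')}$, so $c_{\max(d,d')}(F_\xi(i),F_\zeta(j))=0$. Thus $f$ and $g$ are not linked.

So let $f,g$ be linked. Then $f$ is small on $x_\xi$ or $g$ is small on $x_\zeta$.
By symmetry, $g$ is small on $x_\xi$ or $f$ is small on $x_\zeta$. Each of the four combinations gives (a) or (b).
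\end{proof}

The last lemma of this section passes from disjoint sequences to arbitrary uncountable sets.

\begin{lemma}\label{transfer} Let $\|\ \|$ and $N$ be norms on $c_{00}(\omega_1)$, let $\X$ be the completion with respect to $\|\ \|$,
and let $\lambda,\kappa>0$. Suppose that every disjoint sequence $(x_\xi)_{\xi<\omega_1}$ satisfies:
\begin{itemize}
\item[(i)] If $N(x_\xi)\leq1$ for all $\xi$, then $\|x_\xi-x_\zeta\|\leq\lambda$ for some $\xi\neq\zeta$.
\item[(ii)] If $N(x_\xi)>1$ for all $\xi$, then $\|x_\xi-x_\zeta\|>\kappa$ for some $\xi\neq\zeta$.
\end{itemize}
Then every uncountable $r$-separated subset of $\X$ has diameter at least $r\kappa/\lambda$.
If moreover $N=\|\ \|$ and the unit vector basis is $1$-unconditional, then for every $\lambda'>\lambda$
each uncountable subset of $S_\X$ has two distinct points at distance less than $\lambda'$.
\end{lemma}
\begin{proof} Let $\U\subseteq\X$ be uncountable and $\gamma>0$. Approximate the elements of $\U$ by rational vectors from
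$c_{00}(\omega_1)$ and apply the $\Delta$-system lemma. We obtain distinct $y_\xi\in\U$, a disjoint sequence $(x_\xi)_{\xi<\omega_1}$,
and $w\in c_{00}(\omega_1)$ whose support is disjoint from that of each $x_\xi$, such that $\|y_\xi-w-x_\xi\|<\gamma$.

Suppose that $\U$ is $r$-separated and $\gamma<r/2$. Then $\|x_\xi-x_\zeta\|>r-2\gamma$ for all $\xi\neq\zeta$.
By (i) and homogeneity, $N(x_\xi)>(r-2\gamma)/\lambda$ for all but countably many $\xi$.
By (ii) there are $\xi,\zeta$ with
$$\|y_\xi-y_\zeta\|>(r-2\gamma)\kappa/\lambda-2\gamma.$$
Letting $\gamma\to0$ we get the first assertion.

For the second one, let $\U\subseteq S_\X$. Then $\|x_\xi\|\leq\|w+x_\xi\|\leq1+\gamma$. By (i) there are $\xi\neq\zeta$
with $\|y_\xi-y_\zeta\|\leq(1+\gamma)\lambda+2\gamma$. This is less than $\lambda'$ for small $\gamma$.
\end{proof}

\section{Spaces with distances near $1$ and near $2$}\label{sec-wide}

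In this section we construct the spaces of Theorem \ref{thm-wide}. Fix $q\geq2$, let $q'$ be the conjugate exponent, and put
$$\theta=2^{-1/q},\qquad\eta=(1-\theta)/2.$$
We use the notions of Section \ref{sec-link} for these $q$ and $\eta$.

\begin{definition} Let $K_0=\{f\in c_{00}(\omega_1):\|f\|_{q'}\leq1\}$,
$$K_{n+1}=K_n\cup\{\theta(f+g):f,g\in K_n \text{ are linked}\},$$
and $K=\bigcup_nK_n$. The space $\X_q$ is the completion of $c_{00}(\omega_1)$ in the norm
$$\|x\|=\sup\{\langle h,x\rangle:h\in K\}.$$
\end{definition}

We have $K_0\subseteq B_q$ because $q'\leq q$. Linked elements have disjoint supports and $2\theta^q=1$,
so by induction each $K_n$ is included in $B_q$. Thus the definition makes sense, and
$$\|x\|_q\leq\|x\|\leq\|x\|_{q'}.$$
By another induction, each $K_n$ is closed under multiplication by functions from $\omega_1$ into $\{-1,0,1\}$.
Hence $\|x\|=\sup_{h\in K}\langle|h|,|x|\rangle$, and the unit vector basis is $1$-unconditional.

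\begin{proposition}\label{prop-wide} Every uncountable $r$-separated subset of $\X_q$ has diameter at least $2\theta^2r$.
For every $\lambda'>1/\theta$, each uncountable subset of $S_{\X_q}$ has two distinct points at distance less than $\lambda'$.
\end{proposition}
\begin{proof} We verify the hypotheses of Lemma \ref{transfer} for $N=\|\ \|$, $\lambda=1/\theta$ and $\kappa=2\theta$.
Let $(x_\xi)_{\xi<\omega_1}$ be a disjoint sequence.

(i) Suppose that $\|x_\xi\|\leq1$ for all $\xi$. Then $x_\xi\in B_q$, so we can take $\xi\neq\zeta$ as in Lemma \ref{unlink}.
Let $u=|x_\xi|+|x_\zeta|$. We show by induction on $n$ that $\langle|h|,u\rangle\leq1/\theta$ for all $h\in K_n$.
For $h\in K_0$ we have $\langle|h|,u\rangle\leq\|u\|_q\leq2^{1/q}=1/\theta$.

Now let $h=\theta(f+g)$, where $f,g\in K_n$ are linked. In case (a) of Lemma \ref{unlink} we may assume that $f$ is small on both vectors.
The inductive hypothesis for $g$ gives
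$$\langle|h|,u\rangle\leq\theta(2\eta+1/\theta)=1+2\theta\eta.$$
In case (b) we may assume that $f$ and $g$ are small on $x_\xi$. Since $h\in K$, we get
$$\langle|h|,u\rangle\leq2\theta\eta+\|x_\zeta\|\leq1+2\theta\eta.$$
Finally, $1+2\theta\eta=1+\theta(1-\theta)\leq1/\theta$. This completes the induction and shows that $\|x_\xi-x_\zeta\|\leq1/\theta$.

(ii) Suppose that $\|x_\xi\|>1$ for all $\xi$. Choose $f_\xi\in K$ with $\supp f_\xi\subseteq\supp x_\xi$ and $\langle f_\xi,x_\xi\rangle>1$.
By Lemma \ref{link} there are $\xi\neq\zeta$ such that $f_\xi$ and $f_\zeta$ are linked. Then $\theta(f_\xi-f_\zeta)\in K$, and so
$\|x_\xi-x_\zeta\|>2\theta$.
\end{proof}

\section{Renormings of the Hilbert space $\ell_2(\omega_1)$}\label{sec-hilbert}

In this section we use Section \ref{sec-link} with $q=2$ and an arbitrary $\eta>0$. For $x\in\ell_2(\omega_1)$ put
$$\|x\|_{(\eta)}=\sup\{\langle f+g,x\rangle:f,g\in B_2 \text{ are linked}\}.$$
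Since $g=0$ is allowed and linked elements have disjoint supports, this is a norm satisfying
$\|x\|_2\leq\|x\|_{(\eta)}\leq\sqrt2\|x\|_2$.

\begin{proposition}\label{prop-hilbert} Every uncountable $r$-separated subset of $(\ell_2(\omega_1),\|\ \|_{(\eta)})$
has diameter at least $2r/(\sqrt2+2\eta)$.
\end{proposition}
\begin{proof} We apply Lemma \ref{transfer} with $N=\|\ \|_2$, $\lambda=\sqrt2+2\eta$ and $\kappa=2$.
Let $(x_\xi)_{\xi<\omega_1}$ be a disjoint sequence.

(i) Suppose that $\|x_\xi\|_2\leq1$ for all $\xi$. Take $\xi\neq\zeta$ as in Lemma \ref{unlink} and let $f,g$ be linked.
In case (a), with $f$ small on both vectors,
$$\langle f+g,x_\xi-x_\zeta\rangle\leq2\eta+\|g\|_2\|x_\xi-x_\zeta\|_2\leq2\eta+\sqrt2.$$
In case (b), with $f$ and $g$ small on $x_\xi$,
$$\langle f+g,x_\xi-x_\zeta\rangle\leq2\eta+\|f+g\|_2\|x_\zeta\|_2\leq2\eta+\sqrt2.$$
The remaining cases are symmetric.

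(ii) Suppose that $\|x_\xi\|_2>1$ for all $\xi$, and let $f_\xi=x_\xi/\|x_\xi\|_2$. By Lemma \ref{link} there are $\xi\neq\zeta$
such that $f_\xi$ and $-f_\zeta$ are linked. Then $\|x_\xi-x_\zeta\|_{(\eta)}\geq\|x_\xi\|_2+\|x_\zeta\|_2>2$.
\end{proof}

\begin{proposition}\label{prop-sqrt2} For every equivalent norm $\|\ \|$ on $\ell_2(\omega_1)$ and every $\rho>0$ there are $r>0$
and an uncountable $r$-separated set of diameter at most $(\sqrt2+\rho)r$.
\end{proposition}
\begin{proof} The numbers $L_\delta=\sup\{\|x\|:\|x\|_2\leq1,\ \supp x\subseteq[\delta,\omega_1)\}$ are positive and nonincreasing.
So they are equal to some $L>0$ from some $\delta_0$ on. Let $r=\sqrt2L/(\sqrt2+\rho)<L$.
Recursively choose $x_\xi$ with $\|x_\xi\|_2\leq1$ and $\|x_\xi\|\geq r$, together with functionals $h_\xi$ norming them for $\|\ \|$.
All these vectors and functionals have countable supports. So we can require that $\supp x_\xi$ lies above $\delta_0$
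and above the supports of $x_\zeta$ and $h_\zeta$ for all $\zeta<\xi$. Then for $\zeta<\xi$ we have
$$r\leq h_\zeta(x_\zeta-x_\xi)\leq\|x_\zeta-x_\xi\|\leq\sqrt2L=(\sqrt2+\rho)r.\qedhere$$
\end{proof}

\section{Questions}

The main problem which remains is whether the bound $3/2$ holds consistently in every Banach space whose sphere has
no uncountable $1$-separated subset.

\begin{question} Is there in {\sf ZFC} a Banach space with $(*_\rho)$ for some $\rho<1/2$?
Does the Proper Forcing Axiom rule out such spaces?
\end{question}

By Proposition \ref{prop-oca} such a {\sf ZFC} example cannot be a subspace of an extension of $c_0(\Gamma)$ by a space with separable dual.
The spaces of Theorem \ref{thm-wide} depend on $\rho$, which suggests the following.

\begin{question} Is there in {\sf ZFC} a nonseparable Banach space in which every uncountable $r$-separated set
has diameter at least $2r$?
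\end{question}

Theorem \ref{thm-hilbert} provides superreflexive hyperlateral spaces, but with a smaller constant than that of Theorem \ref{thm-wide}.

\begin{question} Can the spaces of Theorem \ref{thm-wide} be made superreflexive in {\sf ZFC} for every $\rho>0$?
\end{question}

\end{document}
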